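# Squared scales: the exact extent of domination, in L and with measurable cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Stanley's Squarer Scales principle combines squares, tree-like scales and condensation coherence. We determine exactly which products such scales can dominate in $L$. As a consequence, their Theorem 1 is false as printed if $L$ has infinitely many inaccessibles, and we prove the optimal replacement. We then remove the hypothesis $V=L$: every model of GCH has a cofinality-preserving extension satisfying a stronger principle, in which all normal measures lift and the Mitchell order is preserved. This is sharp, since even the weaker principle rules out $\mu$-measurable cardinals.

## 1. Definitions and results

Let Card be the class of uncountable cardinals. All limit cardinals below are uncountable. A *node at level* $\kappa\in\mathrm{Card}$ is an ordinal $\nu<\kappa^+$. Nodes may equally be indexed by any club subset of $\kappa^+$.

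A *system* assigns a set $C^\kappa_\nu\subseteq\nu$ to every node. The node is *short* if $\operatorname{otp}C^\kappa_\nu<\kappa$. To each short node at a limit level the system also assigns a function $f^\kappa_\nu$. Its domain is a nonempty final segment of $\mathrm{Card}\cap\kappa$, and $f^\kappa_\nu(\lambda)<\lambda^+$. Dropping the superscript $\kappa$, and writing $<^*$ for eventual domination, we require:

- **(S1)** $C_\nu$ is closed in $\nu$, has order type at most $\kappa$, and is unbounded if $\operatorname{cf}\nu>\omega$. If $\beta\in C_\nu$, then $C_\beta=C_\nu\cap\beta$.
- **(S2)** At a singular level, all sufficiently large nodes are short.
- **(S3)** If $\beta<\nu$ are short nodes at a limit level, then $f_\beta<^*f_\nu$.
- **(S4)** If $\lambda\in\operatorname{dom}f_\nu$, then $f_\beta(\lambda)$ is defined and at most $f_\nu(\lambda)$ for all $\beta\in C_\nu$. The set $\{f_\beta(\lambda):\beta\in C_\nu\}\setminus\{f_\nu(\lambda)\}$ is a final segment, possibly empty, of $C^\lambda_{f_\nu(\lambda)}$.
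- **(S5)** If $\lambda\in\operatorname{dom}f_\nu$ is a limit cardinal, then $f^\lambda_{f_\nu(\lambda)}$ is defined and equals $f_\nu\restriction\lambda$.

By (S4), the map $\beta\mapsto f_\beta(\lambda)$ is weakly increasing on $C_\nu$. Since the square sets are closed, we obtain *continuity*: if $\sup C_\nu=\nu>0$ and this map is not eventually constant, its supremum is $f_\nu(\lambda)$.

A system is *cofinal on* an unbounded set $d\subseteq\mathrm{Card}\cap\kappa$ if every $g\in\prod_{\lambda\in d}\lambda^+$ is eventually dominated on $d$ by some $f^\kappa_\nu$.

### Previous results

The axioms above are clauses (A), (B)(1)–(4) and (C)(1)–(2) of [SS, (1.2)], at true cardinals. We read (C)(1) in the weak form (S4), which accommodates the eventually constant case allowed by (B)(4). We omit (C)(3) and the squares at non-cardinals, which are statements about the $J$-hierarchy.

Donder, Jensen and Stanley [DJS] introduced such systems in $L$, with cofinality on sets $d$ of small cardinality (see [SS, §1]). Theorem 1 of Shelah and Stanley [SS] asserts that in $L$ one can have cofinality on all of $\mathrm{Card}\cap\kappa$, for every singular $\kappa$. This is *Squarer Scales*. Their Lemma 3 gives "supercoherent" towers of models in a suitably prepared universe without $0^\sharp$.

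Separate ingredients are known to coexist with very large cardinals. In Jensen extender models, $\square_\kappa$ holds unless $\kappa$ is subcompact [SZ]. Continuous tree-like scales exist at singular cardinals of countable cofinality in iterable premice [AB], and can exist above a supercompact [C]. Morasses can be forced while preserving superstrong cardinals [BF]. I have not found the combined principle established in the presence of a measurable cardinal.

### New results

Call a set $d\subseteq\mathrm{Card}$ *thin* if $d\cap\mu$ is nonstationary in $\mu$ for every weakly inaccessible $\mu$. Easton sets are thin, and so is every set of successor cardinals.

**Theorem A** ($V=L$). There is a system that is cofinal on every unbounded $d\subseteq\mathrm{Card}\cap\kappa$ having a thin final segment, for every limit cardinal $\kappa$, singular or inaccessible. No system is cofinal on any other $d$.

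Thus in $L$ the combinatorial clauses of Squarer Scales can be satisfied **if and only if there are only finitely many inaccessibles**.

Call a system *exact* if $C_\nu$ is unbounded for every limit $\nu$, and $\beta\mapsto f_\beta(\lambda)$ is an order isomorphism of $C_\nu$ onto the whole of $C^\lambda_{f_\nu(\lambda)}$ whenever $\lambda\in\operatorname{dom}f_\nu$.

**Theorem B** (GCH). There is a class forcing preserving ZFC, cofinalities and GCH whose extensions satisfy the following.

1. There is an exact system. For every limit $\kappa$, thin $d\subseteq\kappa$ and $g\in\prod_{\lambda\in d}\lambda^+$, some $f^\kappa_\nu$ exceeds $g$ at *every* point of $d$.
2. Every ground-model normal measure $U$ generates a normal measure $U^*$, and $U\lhd W$ implies $U^*\lhd W^*$. In particular, $o(\kappa)=\kappa^{++}$ is preserved.
3. Let $\theta<\Omega$ be uncountable cardinals with $\theta$ regular. Let $\mathcal M$ be a Skolemized expansion of $(H_{\Omega^+},\in)$ in a countable language, and let $\mathcal C\subseteq[H_{\Omega^+}]^\theta$ be club. There is a continuous increasing chain $(N_i)_{i\le\theta}$ of elementary submodels of $\mathcal M$ in $\mathcal C$, with $\theta+1\subseteq N_0$, $N_i\in N_{i+1}$ and $[N_{i+1}]^{<\theta}\subseteq N_{i+1}$, having the following property. Put $\chi_i(\lambda)=\sup(\lambda^+\cap\mathrm{Sk}(N_i\cup\{\lambda\}))$. If $\lambda>\theta$ lies in a thin set belonging to $N_i$, then
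$$\chi_i(\lambda)\in C^\lambda_{\chi_j(\lambda)}\qquad\text{whenever } i<j\le\theta .$$

Part 3 strengthens the supercoherence conclusion of [SS, Lemma 3]. Thin sets replace Easton sets, regular $\lambda$ are allowed, and all pairs $i<j$ cohere. There is no hypothesis about $0^\sharp$. We make no decodability claim for the generic system.

**Theorem C** (ZFC). Suppose a system exists.

1. It is not cofinal on $\mathrm{Card}\cap\kappa$ for any singular limit $\kappa$ of weakly inaccessible cardinals.
2. There is no $\mu$-measurable cardinal. In particular, no $\kappa$ is $(\kappa+2)$-strong.

Here $\kappa$ is *$\mu$-measurable* [M] if it is the critical point of some $j:V\to M$ whose derived normal measure belongs to $M$. This is the first standard large cardinal notion beyond those witnessed by normal measures.

We use no result of [SS]. Two steps there fail. Proposition (5.4)(c) does not account for the second alternative of Lemma (5.1), where the lower cardinal joins the standard parameter. Lemma (3.1), used for (S2), fails at the least admissible ordinal above $\aleph_\omega$, where $\Sigma_1$-collection bounds the $\Sigma_1$-hull of every $\aleph_n$.

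## 2. The obstructions

### The second assertion of Theorem A

Work in $L$, and suppose $d\cap\mu$ is stationary in an inaccessible $\mu\le\kappa$. By Jensen's $\diamondsuit(d\cap\mu)$ [J], there is a sequence $(u_\lambda)$ with the following property. If $u$ is a partial function on $\mathrm{Card}\cap\mu$ with $u(\tau)<\tau^+$ throughout, then $u\restriction\lambda=u_\lambda$ for stationarily many limit cardinals $\lambda\in d\cap\mu$.

By (S3), at most one node at level $\lambda$ has function $u_\lambda$. Let $g_\mu(\lambda)$ be that node, or $0$ if there is none. By (S5), every $f^\kappa_\nu$ whose domain starts below $\mu$ agrees with $g_\mu$ at unboundedly many points of $d\cap\mu$.

If $d$ has no thin final segment, then either $\kappa$ is such a $\mu$, and we are done, or such $\mu$ are unbounded in $\kappa$. In the latter case choose an unbounded set of them containing none of its limit points. Glue together final segments of the corresponding $g_\mu$, on disjoint intervals. No $f^\kappa_\nu$ eventually dominates the result. ∎

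### Proof of Theorem C(1)

For singular $\lambda$, use (S2) to choose $g(\lambda)<\lambda^+$ above every non-short node at level $\lambda$. By (S5), it suffices to prove the following: if $\mu$ is weakly inaccessible and $\nu$ is short at level $\mu$, then $f_\nu(\lambda)<g(\lambda)$ for unboundedly many singular $\lambda<\mu$.

Choose $\delta\in(\nu,\mu^+)$ of cofinality $\mu$, and enumerate $C_\delta\setminus(\nu+1)$ as $(\beta_i)_{i<\mu}$. These nodes are short. By (S3), for club many $\lambda<\mu$ the values $x_i=f_{\beta_i}(\lambda)$, for $i<\lambda$, are defined, strictly increasing, and above $f_\nu(\lambda)$.

Take any singular cardinal $\lambda$ of cofinality $\omega_1$ in this club. The sequence $(x_i)$ is continuous, and $x_i\in C^\lambda_{x_k}$ for $i<k$. Its supremum $x<\lambda^+$ has cofinality $\omega_1$, so $C^\lambda_x$ contains unboundedly many $x_k$. By coherence it contains them all. Hence $x$ is not short, and $f_\nu(\lambda)<x<g(\lambda)$. ∎

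### Proof of Theorem C(2)

**Claim.** If $j:V\to M$ has critical point $\kappa$, then the ordinals $x_\nu=j(f^\kappa_\nu)(\kappa^+)$, for short $\nu<\kappa^+$, are increasing and cofinal in $(\kappa^{++})^M$.

They increase by (S3). Suppose their supremum $\delta$ is below $(\kappa^{++})^M$. Since $\operatorname{cf}\delta=\kappa^+$, the square set $D$ attached to $\delta$ in the image system is club in $\delta$. By a closure argument, choose $\nu<\kappa^+$ of cofinality $\omega_1$ such that
$$|D\cap(x_\beta,x_\nu)|\ge\kappa\quad\text{for all short }\beta<\nu .$$
The node $\nu$ is short, so $j(C_\nu)=j''C_\nu$. By (S4) and continuity in $M$, the set $\{x_\beta:\beta\in C_\nu\}$ is cofinal in $x_\nu$ and is a final segment of the square set of $x_\nu$. Thus $x_\nu$ is a limit point of $D$, and its square set is $D\cap x_\nu$. But every nonempty final segment of $D\cap x_\nu$ has size at least $\kappa>|C_\nu|$. This contradiction proves the claim.

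Let $U$ be the derived normal measure, $i:V\to N$ its ultrapower, and $k:N\to M$ the factor map. Since $k$ fixes $\kappa$ and $\kappa^+$, it is the identity below $(\kappa^{++})^N$. So $i$ and $j$ give the same ordinals $x_\nu$, and the claim yields $(\kappa^{++})^N=(\kappa^{++})^M$.

Suppose $U\in M$. As $M$ contains all functions $\kappa\to\kappa$, we have $(\kappa^{++})^{\mathrm{Ult}(M,U)}=(\kappa^{++})^N$. Apply the claim inside $M$ to the image system and the ultrapower by $U$. It shows that $(\kappa^{++})^M$ has cofinality $\kappa^+$ in $M$, which is absurd. ∎

## 3. The construction in L

Assume $V=L$. Taking hulls of collapsing structures is the method of [J] and [DJS]. The additions here are a thinning that secures (S2) compatibly with the scales, and domination on thin sets.

### 3.1. Standard facts

Index $J$-levels by their ordinal heights, and let $S_\alpha$ denote Jensen's auxiliary hierarchy. A *reduct* is an amenable structure $\mathfrak A=(J_\rho,A)$ given by the $n$th projectum and $n$th standard code of some $J_\beta$, where $n\ge0$. Write $\mathfrak A|\eta=(J_\eta,A\cap J_\eta)$.

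For $\kappa\in\mathrm{Card}$, a *$\kappa$-structure* is a pair $a=(\mathfrak A,p)$ such that $\mathfrak A$ is a reduct of height $\rho>\kappa$, and $p$ is the least finite set of ordinals for which $\mathfrak A$ is the $\Sigma_1$-hull of $\kappa\cup p$. Finite sets are compared lexicographically by their decreasing enumerations. Let $\nu(a)=(\kappa^+)^{\mathfrak A}$, interpreted as $\rho$ if $\kappa$ is the largest cardinal of $\mathfrak A$.

We use the following facts from [J], and for (F3) also [BJW].

- **(F1)** If $\mathfrak A$ is a reduct and $\mathfrak A|\eta$ is amenable, then the transitive collapse of any $\Sigma_1$-elementary substructure of $\mathfrak A|\eta$ is a reduct. This is downward extension of embeddings.
- **(F2)** The map $a\mapsto\nu(a)$ is a bijection from the $\kappa$-structures onto the club of limit $\nu\in(\kappa,\kappa^+)$ such that $\kappa$ is the largest cardinal of $J_\nu$. Every subset of $\kappa$ in $\mathfrak A$ belongs to $J_{\nu(a)}$. Every subset of $\kappa$ definable over $\mathfrak A$ belongs to $J_{\nu'}$ for each larger $\nu'$ in this club.
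- **(F3)** Each singular cardinal $\mu$ has a club $D_\mu$ of order type less than $\mu$, such that every cardinal limit point $\lambda$ of $D_\mu$ is singular and $D_\lambda=D_\mu\cap\lambda$. The set $D_\lambda$ is uniformly definable from $\lambda$ in $J_\tau$, for cardinals $\tau>\lambda$. This is part of Jensen's global square.

We index level $\kappa$ by the club in (F2).

Fix a $\kappa$-structure $a$. Using the canonical $\Sigma_1$ Skolem function, put $h(\omega\xi+n)\simeq h_{\mathfrak A}(n,\langle\xi,p\rangle)$ for $\xi<\kappa$. For uncountable cardinals $\lambda\le\kappa$, the set $X_\lambda=h''\lambda$ is the $\Sigma_1$-hull of $\lambda\cup p$. The diagonal set
$$Z_a=\{\zeta<\kappa: h(\zeta)\text{ is undefined or }\zeta\notin h(\zeta)\}$$
is not in $\mathfrak A$. So by (F2), for $\kappa$-structures $a$ and $b$,
$$Z_a\in b\ \Longrightarrow\ \nu(a)<\nu(b).\tag{1}$$

### 3.2. The chain of approximations

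Let $t(\zeta)$ be the least $\alpha$ such that $S_\alpha$ contains the arguments, the value and a witness for the $\Sigma_1$ computation of $h(\zeta)$. This is a partial $\Sigma_1$ function, and $\sup t''\lambda=\sup(X_\lambda\cap\mathrm{Ord})$.

Call a limit ordinal $\eta<\rho$ *good* if $p\subseteq\eta$ and $\mathfrak A|\eta$ is amenable. The good ordinals are closed in $\rho$, and unbounded if $\operatorname{cf}\rho>\omega$. Let $\eta(\xi)$ be the least good $\eta$ with $t''\xi\subseteq\eta$, if there is one. This function is weakly increasing and continuous, and $\eta(\kappa)$ is undefined.

Enumerate its values, followed by $\rho$, as $(\eta_i)_{i\le\ell}$. This sequence is continuous, and $\ell=\ell(a)\le\kappa$. For $i<\ell$, let $\xi_i$ be least with $\eta(\xi_i)=\eta_i$. We note that
$$\operatorname{cf}\nu(a)>\omega\ \Longrightarrow\ \operatorname{cf}\ell>\omega.\tag{2}$$
Indeed, if $\operatorname{cf}\rho=\omega$, then bounding $t$ writes $\nu(a)$ as a countable union of sets that belong to $\mathfrak A$ and have size at most $\kappa$ there. Each is bounded in $\nu(a)$, so $\operatorname{cf}\nu(a)=\omega$. If $\operatorname{cf}\rho>\omega$, the least $\xi$ with $\eta(\xi)$ undefined is a limit ordinal. The earlier values are then unbounded in $\rho$, so $\operatorname{cf}\ell=\operatorname{cf}\rho$.

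**Lemma 1.** Let $\lambda\le\kappa$ be in Card.

(a) For $i<\min(\ell,\lambda)$, we have $\xi_i<\lambda$ and $\eta_i\in X_\lambda$. Also $\sup t''\lambda=\eta_{\min(\ell,\lambda)}$.

(b) Suppose $i\le\min(\ell,\lambda)$ and $\eta_i>\lambda$. Then
$$X_{i,\lambda}=\{h(\zeta):\zeta<\lambda,\ t(\zeta)<\eta_i\}$$
is cofinal in $\mathfrak A|\eta_i$. Together with $p$, it collapses to a $\lambda$-structure $b=a_{i,\lambda}$. We have $\ell(b)=i$, and the inverse collapse sends $\eta^b_k$ to $\eta_k$ for $k<i$. Moreover, $b_{k,\lambda'}=a_{k,\lambda'}$ for $k\le i$ and $\lambda'\le\lambda$, either side being defined when the other is.

(c) The ordinals $\nu_{i,\lambda}=\nu(a_{i,\lambda})$ are strictly increasing and continuous in $i$.

*Proof.* (a) Suppose $\xi<\lambda$ and $\eta(\xi)$ is defined. The set $u=\xi\cap\operatorname{dom}t$ belongs to $J_\lambda\subseteq X_\lambda$. The ordinal $\eta(\xi)$ is the least good ordinal below which all the computations indexed by $u$ converge. This is a $\Sigma_1$ definition from $u$ and $p$. So $\eta(\xi)\in X_\lambda$, and $t(\zeta)>\eta(\xi)$ for some $\zeta<\lambda$.

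Consequently, if $\xi_i<\lambda$ and $i+1<\ell$, then $\xi_{i+1}<\lambda$. Applying this to successor cardinals and using continuity gives $|\xi_i|\le|i|+\aleph_0$. The first assertion follows. Finally, $\sup t''\lambda$ is either $\rho$ or good, and in the latter case it equals $\eta(\lambda)$. It exceeds every $\eta_i$ with $i<\min(\ell,\lambda)$, and $\xi_\lambda=\lambda$ if $\lambda<\ell$. This gives the second assertion.

(b) The set $X_{i,\lambda}$ is the $\Sigma_1$-hull of $\lambda\cup p$ in $\mathfrak A|\eta_i$. If $i=\min(\ell,\lambda)$, it is cofinal by (a). Otherwise the supremum of its ordinals is good and bounds $t''\xi_i$, so it equals $\eta_i$.

The collapse is a reduct by (F1). If a smaller parameter generated it, that parameter would $\Sigma_1$-define the collapse of $p$, using ordinals below $\lambda$. This definition would persist upward to $\mathfrak A$, contradicting the minimality of $p$. So $b$ is a $\lambda$-structure.

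For $k<i$, the ordinal $\eta_k$ is definable from $\xi_k$, $p$ and $(S_\alpha,A\cap S_\alpha)$, for any sufficiently large $\alpha\in X_{i,\lambda}$. Hence $\eta_k\in X_{i,\lambda}$. The values of $\eta(\cdot)$ computed in $\mathfrak A|\eta_i$ are exactly the $\eta_k$ with $k<i$. The relation $\eta=\eta(\xi)$ is $\Pi_1$, so the collapse preserves it in both directions. This proves the assertions about $\ell(b)$ and $\eta^b_k$.

The last assertion follows because the collapse commutes with $h$ and $t$. For definedness, note that if $a_{k,\lambda'}$ is defined, then $X_{k,\lambda'}$ contains an ordinal in $[\lambda',\eta_k)$. Hence $\eta^b_k>\lambda'$.

(c) For $k<i$, the diagonal set of $a_{k,\lambda}$ is definable over $b|\eta^b_k$, so it belongs to $b=a_{i,\lambda}$. Now apply (1).

Suppose $i$ is a limit and $\lambda\le\alpha<\nu(b)$. Then $b$ contains a surjection $\lambda\to\alpha$, and this surjection belongs to $X^b_{k,\lambda}$ for some $k<i$. The collapse of that hull fixes it, so $\alpha<\nu_{k,\lambda}$. ∎

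### 3.3. Thinning the chain

For $\lambda\le\ell$ in Card, let $\sigma(\lambda)$ be the least ordinal in $X_\lambda\setminus\lambda$, or $\infty$ if there is none. For a limit cardinal $\mu\le\ell$, the set
$$Q^0_\mu=\{\lambda\in\mathrm{Card}\cap\mu:\sigma(\lambda)=\sigma(\mu)\}$$
is closed in $\mu$. Call $\mu$ *critical* if this set is unbounded. Clearly,
$$\text{if }X_{\lambda_0}\cap\mu\text{ is unbounded in }\mu\text{ for some }\lambda_0<\mu,\text{ then }\mu\text{ is not critical.}\tag{3}$$

**Lemma 2.** If $\mu$ is not critical and $\operatorname{cf}\mu>\omega$, then $\mu$ is singular and the critical limit points of $D_\mu$ are bounded in $\mu$.

*Proof.* Suppose $X_\lambda\cap\mu$ is bounded for every $\lambda<\mu$. Then $X_\lambda\cap\mu=\lambda$ for club many $\lambda$, and all sufficiently large such $\lambda$ lie in $Q^0_\mu$. This is a contradiction.

So some $Y=X_\lambda\cap\mu$ with $\lambda<\mu$ is unbounded, and $\mu$ is singular. Since $\eta_\lambda\in X_\mu$ and $Y$ is the set of ordinals of $X_\lambda$ below $\sigma(\mu)$, we have $Y\in X_\mu$. Choose a cardinal $\lambda_0<\mu$ above $\lambda$ and $\operatorname{otp}D_\mu$ such that $Y\in X_{\lambda_0}$. Then $\mu$ and all limit points of $Y$ belong to $X_{\lambda_0}$.

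Club many cardinals $\tau<\mu$ are limit points of both $Y$ and $D_\mu$. For these, (F3) gives $D_\mu\cap\tau=D_\tau\in X_{\lambda_0}$, and hence $D_\tau\subseteq X_{\lambda_0}$. Thus $D_\mu\subseteq X_{\lambda_0}$. By (3), no limit point of $D_\mu$ above $\lambda_0$ is critical. ∎

For each limit cardinal $\mu\le\ell$, define a club $Q_\mu\subseteq\mathrm{Card}\cap\mu$ as follows.

- If $\mu$ is critical, let $Q_\mu=Q^0_\mu$.
- If $\mu$ is noncritical and singular, and the critical limit points of $D_\mu$ have supremum $\delta<\mu$, let $Q_\mu=\{|\alpha|:\alpha\in D_\mu,\ \alpha>\max(\delta,\omega_1)\}$.
- Otherwise $\operatorname{cf}\mu=\omega$, by Lemma 2. Let $Q_\mu$ be the $<_L$-least cofinal subset of $\mathrm{Card}\cap\mu$ of order type $\omega$.

A limit point $\lambda$ of $Q_\mu$ falls under the same case as $\mu$, and $Q_\lambda=Q_\mu\cap\lambda$.

Next define $K_i\subseteq i$ by recursion on $i\le\ell$.

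- If $i=\tau+k+2$ with $\tau\in\mathrm{Card}$ and $k<\tau$, let $K_i=K_k\cup\{k\}$. For all other non-limit $i$, let $K_i=\varnothing$.
- If $i$ is a limit ordinal but not a limit cardinal, let $K_i$ be the set of limit ordinals $k<i$ with $[k,i)\cap\mathrm{Card}=\varnothing$.
- If $i$ is a limit cardinal, enumerate $Q_i$ as $(q_\alpha)$. Let $K_i$ consist of the ordinals $k_0=q_0+1$, $k_{\alpha+1}=q_{\alpha+1}+k_\alpha+2$, and $k_\alpha=q_\alpha$ for limit $\alpha$.

Each $K_i$ is closed in $i$. It is unbounded if $\operatorname{cf}i>\omega$ or $i$ is a limit cardinal. Also $K_k=K_i\cap k$ for $k\in K_i$; in the third case this follows by induction on $\alpha$.

The set $K_i$ depends on $a$ only through the relation $\sigma(\lambda)=\sigma(\lambda')$ on cardinals at most $i$. By Lemma 1, $a$ and $a_{i,\lambda}$ therefore have the same sets $K_k$ for $k\le i$.

### 3.4. The system

For $\nu=\nu(a)$, put
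$$C_\nu=\{\nu_{i,\kappa}:i\in K_\ell,\ \eta_i>\kappa\}.$$
Lemma 1, (2) and the properties of the $K_i$ give **(S1)**.

For **(S2)**, let $\kappa$ be singular, and let $J_\nu$ contain a cofinal map from a smaller ordinal into $\kappa$. If $\ell<\kappa$, then $\nu$ is short. If $\ell=\kappa$, then $\kappa$ is not critical, by (3). So $Q_\kappa$ and $K_\kappa$ have order type less than $\kappa$.

Now let $\kappa$ be a limit cardinal and $\nu$ a short node. Then $\operatorname{otp}K_\ell<\kappa$, since the indices $i$ with $\eta_i\le\kappa$ are bounded in $\kappa$. Put
$$i(\lambda)=\max\big((K_\ell\cup\{\ell\})\cap(\lambda+1)\big),\qquad f_\nu(\lambda)=\nu_{i(\lambda),\lambda}.$$
The domain of $f_\nu$ is the largest final segment of $\mathrm{Card}\cap\kappa$ on which this expression is defined and is a short node. It is nonempty: some $i<\kappa$ in $K_\ell\cup\{\ell\}$ has $\eta_i>\kappa$, and every $\lambda$ above both $i$ and $\operatorname{otp}K_\ell$ qualifies.

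For **(S4)**, let $\lambda\in\operatorname{dom}f_\nu$ and $\beta=\nu_{i,\kappa}\in C_\nu$. By Lemma 1(b), the expression for $f_\beta(\lambda)$ is $\nu_{\min(i,i(\lambda)),\lambda}$. Its values other than $f_\nu(\lambda)$ are the $\nu_{i,\lambda}$ with $i\in K_{i(\lambda)}$ and $\eta_i>\kappa$. These form a final segment of
$$C^\lambda_{f_\nu(\lambda)}=\{\nu_{i,\lambda}:i\in K_{i(\lambda)},\ \eta_i>\lambda\}.$$
All the values are therefore short, which also gives $\operatorname{dom}f_\nu\subseteq\operatorname{dom}f_\beta$.

For **(S5)**, Lemma 1(b) shows that $a$ and $a_{i(\lambda),\lambda}$ give the same expression at every cardinal below $\lambda$. So the values and the domains agree.

For **(S3)**, let $\nu$ be any node at the limit level $\kappa$. For large $\lambda$, put $F_\nu(\lambda)=\nu_{\min(\ell,\lambda),\lambda}$, the node given by the collapse of $X_\lambda$. Suppose $\beta=\nu(a')<\nu$. By (F2), $Z_{a'}\in X_\lambda$ for large $\lambda$, so $Z_{a'}\cap\lambda$ belongs to the collapse of $X_\lambda$. This set is the diagonal set of the structure defining $F_\beta(\lambda)$. By (1), $F_\beta<^*F_\nu$.

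Now let $\nu$ be short. If $\ell<\kappa$, then $f_\nu=^*F_\nu$. If $\ell=\kappa$, then $C_\nu$ is unbounded in $\nu$, and $F_{\beta'}\le^*f_\nu\le^*F_\nu$ for all $\beta'\in C_\nu$. In either case,
$$F_\beta<^*f_\nu\le^*F_\nu\quad\text{for all }\beta<\nu.\tag{4}$$
This proves (S3).

### 3.5. Domination on thin sets

Let $d\subseteq\kappa$ be thin, and let $g\in\prod_{\lambda\in d}\lambda^+$. Choose $J_{\nu_0}\prec J_{\kappa^+}$ containing $d$ and $g$, with $\kappa<\nu_0<\kappa^+$. Take a node $\nu=\nu(a)>\nu_0$. For large $\lambda<\kappa$, the hull $X_\lambda$ contains $J_{\nu_0}$, $d$ and $g$. Then $Y=X_\lambda\cap J_{\nu_0}$ is elementary in $J_{\kappa^+}$ and includes $\lambda$.

We claim that every such $\lambda\in d$ belongs to $Y$. Otherwise let $\mu$ be the least ordinal of $Y$ above $\lambda$, so that $\mu\le\kappa$ and $Y\cap\mu=\lambda$. By elementarity, $\mu$ is regular. It is not a successor cardinal, since its predecessor would lie below the cardinal $\lambda$. So $\mu$ is inaccessible, and $Y$ contains a club of $\mu$ disjoint from $d$. That club contains $\lambda$, a contradiction.

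Hence $Y$ contains $g(\lambda)$ and a surjection from $\lambda$ onto $g(\lambda)+1$. The collapse of $X_\lambda$ fixes this surjection, so $g(\lambda)<F_\nu(\lambda)$. By (4), the function of any short node above $\nu$ eventually dominates $g$ on $d$. This completes the proof of Theorem A. ∎

## 4. The forcing

Assume GCH. Classes are treated in Gödel–Bernays set theory with global choice, which is conservative over ZFC. We adapt the usual strategy for adding a square by initial segments, running it at all levels at once. Fusion with nonstationary restraints comes from [BJW] and [FM].

### 4.1. Conditions

A condition $p$ specifies, for every $\kappa\in\mathrm{Card}$, a top node $\gamma^p(\kappa)<\kappa^+$ and a sequence
$$p(\kappa)=\big((C^\kappa_\nu,f^\kappa_\nu):\nu\le\gamma^p(\kappa)\big),\qquad f^\kappa_\nu\in\prod_{\lambda\in\mathrm{Card}\cap\kappa}\lambda^+.$$
For now, every node carries a total function. The condition also specifies a thin set $s^p$ of singular cardinals, the *sealed* levels.

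A node $\nu$ at level $\kappa$ *projects to* $\lambda<\kappa$ if:

- $\operatorname{otp}C_\nu<\lambda$;
- for each $\beta\in C_\nu\cup\{\nu\}$, we have $f_\beta(\lambda)\le\gamma^p(\lambda)$ and $f^\lambda_{f_\beta(\lambda)}=f_\beta\restriction\lambda$;
- $\beta\mapsto f_\beta(\lambda)$ is an order isomorphism of $C_\nu$ onto $C^\lambda_{f_\nu(\lambda)}$.

Conditions must satisfy the following.

- **(P1)** Each level satisfies (S1), with $C_\nu$ unbounded for every limit $\nu$.
- **(P2)** Each limit level $\kappa$ satisfies (S3), and each of its short nodes projects to all sufficiently large $\lambda<\kappa$.
- **(P3)** If $\kappa$ is inaccessible, then $\pi_\lambda(p(\kappa))=p(\lambda)$ for club many $\lambda<\kappa$. Here $\pi_\lambda$ is the transitive collapse of $Y_\lambda$, where $(Y_\alpha)_{\alpha<\kappa}$ is a continuous chain of elementary submodels of $H_{\kappa^+}$ of size less than $\kappa$, with $p(\kappa)\in Y_0$ and $\alpha\subseteq Y_\alpha$. Any two such chains give the same values on a club.
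- **(P4)** For all sufficiently large cardinals $\lambda<\kappa$, we have $\gamma^p(\lambda)=\gamma^p(\kappa)$, and every $\nu\le\gamma^p(\kappa)$ satisfies $C^\kappa_\nu=C^\lambda_\nu$, $f^\kappa_\nu(\lambda)=\nu$ and $f^\kappa_\nu\restriction\lambda=f^\lambda_\nu$.

By (P4), conditions are coded by sets. One condition has only the node $0$ at each level, with the zero function and nothing sealed.

Put $q\le p$ if each $q(\kappa)$ end-extends $p(\kappa)$, $s^q\supseteq s^p$, and all new nodes at levels in $s^p$ are short. Call this forcing $\mathbb P$.

The requirements at a level refer to other levels only through arbitrarily short final segments below it. So for every infinite cardinal $\theta$,
$$\mathbb P\cong\mathbb P_{\le\theta}\times\mathbb P_{>\theta},\qquad|\mathbb P_{\le\theta}|\le\theta^+,$$
with $\mathbb P_{\le\omega}$ trivial. Write $q\le_\theta p$ if $q\le p$ and $q_{\le\theta}=p_{\le\theta}$. A class is *$\theta$-dense* if it is open and every condition has a $\le_\theta$-extension in it.

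### 4.2. Runs

A *run* builds conditions $p_j$, with top functions $\gamma_j$, together with a weakly increasing sequence of infinite cardinals $\theta_j$. We require $j<\theta_j^+$ at every non-final stage. A level $\kappa$ is *active at stage $j$* if $\kappa>\theta_0$ and $\kappa>\theta_i$ for all $i<j$.

At stage $0$, choose any condition $q_0$. At stage $j=i+1$, choose any $q_j\le_{\theta_i}p_i$. In both cases, obtain $p_j$ from $q_j$ by adding one new top node at each active level.

At a limit stage $j$, take the union of the earlier levels and of the earlier sealed sets. Then add the top node $\sup_{i<j}\gamma_i(\kappa)$ at each active level.

In every case, the new node $\gamma_j(\kappa)$ receives
$$C=\{\gamma_i(\kappa):i<j\},\qquad f=\gamma_j\restriction\kappa.\tag{5}$$
Each limit stage $j$ must be of one of two kinds:

- **(I)** The sequence $(\theta_i)_{i<j}$ is eventually constant.
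- **(II)** We have $j=\sup_{i<j}\theta_i$, this supremum is not attained, and $j$ is not sealed in any earlier condition.

**Lemma 3.** Each $p_j$ is a condition, and $p_j\le_{\theta_i}p_i$ for $i<j$. At non-limit stages, $p_j\le q_j$.

*Proof.* We argue by induction on $j$. Inactive levels, and all levels below them, are copied from a single condition, so consider an active level $\kappa$. Then $j\le\kappa$. Equality occurs only if $\kappa$ is a successor cardinal in case (I), or an unsealed cardinal in case (II). So the new node is short at every sealed level.

The sequence $(\gamma_i(\kappa))_{i\le j}$ is increasing, continuous and below $\kappa^+$. Thus (5) gives (P1). It also gives (P4), above the $\theta_i$ and the thresholds of the earlier conditions.

For (P2), old nodes continue to project. If $\kappa=j$, the new node is not short, and nothing more is required. Let $\kappa>j$ be a limit level. Then all large $\lambda<\kappa$ are active and above $j$, and by (5) the new node projects to them. If $\beta$ is an old short node, then for large $\lambda$ the value $f_\beta(\lambda)$ is an old node. It is therefore below $\gamma_j(\lambda)$, which gives (S3).

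It remains to check (P3), and nonstationarity of the sealed set, at an active inaccessible $\kappa$. Choose the models $Y_\alpha$ to contain the level-$\kappa$ data of the run. Then $\pi_\lambda(\gamma_j\restriction\kappa)=\gamma_j\restriction\lambda$ for club many $\lambda$.

If $j<\kappa$, intersect the fewer than $\kappa$ clubs supplied by the earlier conditions. On a final segment of this intersection, levels $\lambda$ and $\kappa$ are extended by the same rule (5). Both requirements follow.

If $j=\kappa$, take the diagonal intersection. For club many $\lambda<\kappa$ and all $i<\lambda$, we get
$$\theta_i<\lambda,\qquad\lambda\notin s^{p_i},\qquad\pi_\lambda(p_i(\kappa))=p_i(\lambda).$$
Such a $\lambda$ is active at stage $\lambda$. Since $\theta_\lambda\ge\lambda$, nothing at or below level $\lambda$ changes after that stage. So $\lambda\notin s^{p_\kappa}$, and (5) gives $\pi_\lambda(p_\kappa(\kappa))=p_\lambda(\lambda)=p_\kappa(\lambda)$. ∎

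**Lemma 4.**

(a) An intersection of $\theta^+$ many $\theta$-dense classes is $\theta$-dense.

(b) *(Fusion.)* Let $\kappa>\theta$ be inaccessible and $E\subseteq\kappa$ club. Suppose $D(\lambda,\lambda')$ is $\lambda$-dense for all infinite cardinals $\lambda<\lambda'<\kappa$. For every $p$ there are $q\le_\theta p$ and a continuous increasing sequence of cardinals $(\lambda_\xi)_{\xi<\kappa}$ below $\kappa$ such that $\lambda_0=\theta$, all later terms lie in $E$, and $q\in D(\lambda_\xi,\lambda_{\xi+1})$ for every $\xi$.

*Proof.* For (a), use a run of length $\theta^++1$ with $\theta_i=\theta$ throughout.

For (b), use a run of length $\kappa+1$ starting from $p$, in which $\theta_i$ is the least $\lambda_\xi\ge i$. After building $p_i$, fix a club $E_i\subseteq\kappa$ disjoint from $s^{p_i}$. When $i=\lambda_\xi$, choose a cardinal $\lambda_{\xi+1}>i$ in $E\cap\bigcap_{k\le i}E_k$, and choose $q_{i+1}\le_{\lambda_\xi}p_i$ in $D(\lambda_\xi,\lambda_{\xi+1})$. For other $i$, take $q_{i+1}=p_i$.

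If $j=\lambda_\xi$ with $\xi$ a limit, then $j\in E_i$ for every $i<j$. So stage $j$ is of kind (II), as is stage $\kappa$. All other limit stages are of kind (I). Take $q=p_\kappa$. ∎

### 4.3. Preservation

For an open dense class $D$, let $R_\theta(D)$ consist of those $q$ for which
$$\{r\in\mathbb P_{\le\theta}:(r,q_{>\theta})\in D\}$$
is dense in $\mathbb P_{\le\theta}$. This class is $\theta$-dense, by Lemma 4(a) applied with one requirement for each member of $\mathbb P_{\le\theta}$.

By Lemma 4(a) again, $\theta^+$ many dense classes can be reduced in this way simultaneously. So $\mathbb P$ is pretame: any set-indexed family of dense classes has predense subsets below some extension of any given condition. Pretameness gives the forcing theorem and preservation of ZFC without Power Set [F, Ch. 2]. The same reduction shows, for generic $G$, that
$$\text{every }\theta^+\text{-sequence of ordinals in }V[G]\text{ lies in }V[G_{\le\theta}].\tag{6}$$
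Hence Power Set is preserved too.

For inaccessible $\kappa$ and open dense classes $(D_\xi)_{\xi<\kappa}$, fusion gives densely many $q$ such that
$$q\in R_{\lambda_\xi}(D_\xi)\text{ for all }\xi<\kappa,\text{ for suitable }\lambda_\xi<\kappa.\tag{7}$$
So the range of each $\kappa$-sequence of ordinals in $V[G]$ is covered by a ground-model set of size $\kappa$. The same covering holds for $\kappa=\theta^+$, by (6) and $|\mathbb P_{\le\theta}|\le\theta^+$. No $\omega$-sequences are added. It follows that all cofinalities are preserved.

Counting names in (6) gives $2^{\theta^+}=\theta^{++}$. For singular $\kappa$ it then gives $2^\kappa=\kappa^{\operatorname{cf}\kappa}=\kappa^+$. For inaccessible $\kappa$, (7) shows that each subset of $\kappa$ is determined by $G$ and a ground-model $\kappa$-sequence of subsets of the posets $\mathbb P_{\le\lambda}$, $\lambda<\kappa$. There are $\kappa^+$ such sequences. Thus GCH is preserved.

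### 4.4. Extension and domination

**Lemma 5.** For $\theta<\kappa$ and $\nu<\kappa^+$, the class $\{q:\gamma^q(\kappa)\ge\nu\}$ is $\theta$-dense.

*Proof.* By the product decomposition, density of this class implies $\theta$-density for all $\theta<\kappa$. We prove density by induction on $\nu$. Stage $0$ of a run handles successors. At a limit $\nu$, use Lemma 4(a) if $\operatorname{cf}\nu\le\theta^+$ for some infinite cardinal $\theta<\kappa$. Otherwise $\operatorname{cf}\nu=\kappa$ is inaccessible, and Lemma 4(b) applies. ∎

**Lemma 6.** Let $\dot d$ name a thin set, and let $\dot g$ name a member of $\prod_{\lambda\in\dot d}\lambda^+$. For infinite cardinals $\theta\le\kappa$, the class
$$B(\theta,\kappa)=\{q:\ q\Vdash\dot g(\lambda)<\gamma^q(\lambda)\text{ for all }\lambda\in\dot d\cap(\theta,\kappa]\}$$
is $\theta$-dense.

*Proof.* The requirement at a single level $\lambda>\theta$ is $\theta$-dense. Indeed, reduction to $\mathbb P_{\le\theta}$ leaves at most $\theta^+\le\lambda$ possible values for $\dot g(\lambda)$, and Lemma 5 raises the top node above them.

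Now use induction on $\kappa$, for all $\theta$ at once. By the preceding paragraph we need only handle the levels strictly below $\kappa$. This settles successor $\kappa$.

If $\kappa$ is singular, put $\theta'=\max(\theta,\operatorname{cf}\kappa)$. First meet $B(\theta,\theta')$. Then use Lemma 4(a) to meet $B(\theta',\kappa_i)$ along a cofinal sequence $(\kappa_i)_{i<\operatorname{cf}\kappa}$.

If $\kappa$ is inaccessible, let $\dot E$ name a club of $\kappa$ disjoint from $\dot d$. By fusion and reduction, pass to a $\le_\theta$-extension $p$ that forces a ground-model bound below $\kappa$ on each $\min(\dot E\setminus\xi)$, for $\xi<\kappa$. Then $E=\{\alpha:p\Vdash\alpha\in\dot E\}$ is club. Apply fusion again, with this $E$ and $D(\lambda,\lambda')=B(\lambda,\lambda')$. Every cardinal in $(\theta,\kappa)$ either lies in some interval $(\lambda_\xi,\lambda_{\xi+1}]$, or lies in $E$ and is forced to be outside $\dot d$. ∎

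### 4.5. Proof of Theorem B(1)

By Lemma 5, $G$ supplies $C^\kappa_\nu$ and a total function $f^\kappa_\nu$ for every $\nu<\kappa^+$. For a short node $\nu$ at a limit level, let $\theta_\nu$ be the least infinite cardinal such that $\nu$ projects to every cardinal in $(\theta_\nu,\kappa)$. Restrict $f_\nu$ to that interval.

Axioms (S1) and (S3) are immediate. Each singular level is sealed by a dense class of conditions, which gives (S2).

If $\nu$ projects to $\lambda$, then so does every $\beta\in C_\nu$, by coherence at both levels. This gives (S4) and exactness.

Suppose $\nu$ projects to $\lambda$, and put $\bar\nu=f_\nu(\lambda)$. Then $\bar\nu$ is short. By the definition of projection, for $\lambda'<\lambda$ the node $\nu$ projects to $\lambda'$ exactly when $\bar\nu$ does. So $\theta_{\bar\nu}=\theta_\nu$ for limit $\lambda>\theta_\nu$, and (S5) follows.

Finally, given $\dot d$, $\dot g$ and a limit cardinal $\kappa$, extend any condition into $B(\omega,\kappa)$. Then perform stage $0$ of a run with $\theta_0=\omega$. The new node at level $\kappa$ projects to every lower level, and its function is forced to exceed $\dot g$ everywhere on $\dot d\cap\kappa$. ∎

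### 4.6. Proof of Theorem B(2)

Let $U$ be a normal measure on $\kappa$, with ultrapower $j:V\to M$. Put $\mathbb Q=\mathbb P_{\le\kappa}$ and $G_0=G_{\le\kappa}$. Since $M$ and $V$ have the same $H_{\kappa^+}$, we have $j(\mathbb Q)_{\le\kappa}=\mathbb Q$. By (P3) and normality, $j(p)(\kappa)=p(\kappa)$. The regular cardinal $\kappa$ cannot be sealed. Hence
$$j(p)_{\le\kappa}=p\qquad\text{for all }p\in\mathbb Q.\tag{8}$$

We show that $j''G_0$ generates an $M$-generic filter $H$. Let $D=j(F)(\kappa)$ be open dense in $j(\mathbb Q)$, where each $F(\lambda)$ is open dense in $\mathbb Q$. By fusion and genericity, some $q\in G_0$ lies in $R_\lambda(F(\lambda))$ for club many $\lambda<\kappa$. Therefore
$$\{r\in\mathbb Q:(r,j(q)_{>\kappa})\in D\}$$
is dense in $\mathbb Q$. Choose $r\le q$ in this set and in $G_0$. By (8), $j(r)\le(r,j(q)_{>\kappa})$, so $j(r)\in D$.

Thus $j$ lifts in $V[G_0]$ to $j^*:V[G_0]\to M[H]$. Let $U^*$ be the derived normal measure. Every element of $M[H]$ has the form $j^*(F)(\kappa)$, so $M[H]$ is the ultrapower by $U^*$.

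If $\dot X$ names a subset of $\kappa$, then some $j(p)$ with $p\in G_0$ decides whether $\kappa\in j(\dot X)$. By Łoś's theorem, $p$ decides whether $\lambda\in\dot X$ in the same way for $U$-almost all $\lambda$. So $U$ generates $U^*$.

If $U'\lhd U$, then $U'\in M$. Since $M[H]$ contains every subset of $\kappa$ in $V[G_0]$, it contains the filter $U'^*$ generated by $U'$. Hence $U'^*\lhd U^*$. By (6), passing to $V[G]$ adds no subsets of $\kappa$ and no functions $\kappa\to V_\kappa$, so these conclusions persist. ∎

### 4.7. Proof of Theorem B(3)

Below any condition, build a run of length $\theta\cdot\theta+1$ with $\theta_j=\theta$ throughout. Simultaneously choose names for a continuous increasing chain $(M_j)_{j\le\theta\cdot\theta}$ of elementary submodels of $\mathcal M$ in $\mathcal C$. Require $\theta+1\subseteq M_0$ and
$$\{M_j,\ \gamma_j\restriction\Omega^+\}\cup[M_j]^{<\theta}\subseteq M_{j+1}.$$
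This is possible because $\theta^{<\theta}=\theta$.

Let $d_j$ be the part above $\theta$ of the union of all thin sets in $M_j$. It is thin, being a union of at most $\theta$ thin sets lying above $\theta$. For $\lambda\in d_j$, put
$$\psi_j(\lambda)=\sup\big(\lambda^+\cap\mathrm{Sk}(M_j\cup\{\lambda\})\big)<\lambda^+.$$
Use Lemma 6 to choose $q_{j+1}\le_\theta p_j$ in the class $B(\theta,\Omega)$ determined by the names for $d_j$ and $\psi_j$. The last condition of the run then forces
$$\psi_j(\lambda)<\gamma_{j+1}(\lambda)<\psi_{j+2}(\lambda)\qquad\text{for }j<\theta\cdot\theta,\ \lambda\in d_j .$$
By continuity, $\psi_j(\lambda)=\gamma_j(\lambda)$ whenever $j$ is a limit and $\lambda\in d_j$. So by (5), $\psi_i(\lambda)\in C^\lambda_{\psi_j(\lambda)}$ for all limit $i<j$ and all $\lambda\in d_i$.

Put $N_i=M_{\theta\cdot(1+i)}$ for $i\le\theta$. The index of each $N_{i+1}$ has cofinality $\theta$, so $[N_{i+1}]^{<\theta}\subseteq N_{i+1}$. This chain has all the required properties, and conditions forcing its existence are dense. ∎
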